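\documentclass{elsart}
\usepackage{amssymb,amsmath}
\newcommand{\Zn}{{\mathbb Z}_n}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\begin{frontmatter}
\title{A short proof of the structure theorem for long
${\mathbf n}$-zero-free sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savchev and Chen described all sequences of more than $3n/2-1$
residues modulo~$n$ in which no $n$ terms add up to zero. We give a
short proof of their theorem that assumes no result from zero-sum
theory. The structure of long zero-free sequences, on which the
original argument depends, is obtained by a direct induction: of two
distinct terms in a zero-free sequence, at least one cannot be
deleted without losing two subsequence sums. The passage from
zero-free to $n$-zero-free sequences is reduced to a single linear
inequality.
\end{abstract}
\end{frontmatter}

\section{Introduction}
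\label{Intro}

By the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}, among any
$2n-1$ elements of the group $\Zn=\mathbb Z/n\mathbb Z$ there are $n$
with sum zero. Savchev and Chen~\cite{SC2} showed that shorter
sequences can lack this property for one reason only, as long as
they have more than $3n/2-1$ terms. The purpose of this article is
to give a simple and self-contained proof of their result.

Throughout, $n>1$ (the case $n=1$ is vacuous). Sequences are finite,
and the order of their terms is ignored. A {\em zero sequence} is one
with sum~$0$; the empty sequence is included. A sequence in~$\Zn$ is
{\em zero-free} if its only zero subsequence is the empty one, and
{\em $n$-zero-free} if none of its zero subsequences has length~$n$.

The $n$-zero-free sequences of length $2n-2$ were found by Yuster and
Peterson~\cite{YP} and by Bialostocki and Dierker~\cite{BD}.
Bialostocki, Dierker, Grynkiewicz and Lotspeich~\cite{BDGL}, building
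on work of Gao~\cite{Gao97}, treated all lengths down to about
$7n/4$. The threshold $3n/2-1$ reached in~\cite{SC2} is shown there to
be best possible.

We keep the notation of~\cite{SC2}. For $a\in\Zn$, the representative
of~$a$ in $\{1,\dots,n\}$ is denoted by~$\overline a$. A
sequence~$\alpha$ has length $|\alpha|$, and $L(\alpha)$ is the sum
of the integers~$\overline a$ over its terms~$a$. Exponents denote
multiplicities, $\alpha\cup\beta$ is the concatenation of $\alpha$
and~$\beta$, and $1-\beta$ is the image of~$\beta$ under
$x\mapsto 1-x$. Two sequences are {\em similar} if some map
$x\mapsto ux+c$, with $u$ coprime to~$n$, carries one to the other.
Being $n$-zero-free is invariant under such maps. The result to be
proved, Theorem~\ref{main} below, is this:
\begin{quote}\em
Let $\gamma$ be a sequence in~$\Zn$ with $|\gamma|>3n/2-1$. Then
$\gamma$ is $n$-zero-free if and only if it is similar to some
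$\alpha\cup\beta$ with $L(\alpha)<n$ and $L(1-\beta)<n$.
\end{quote}

The proof in~\cite{SC2} imports two results. The deeper one is the
structure theorem for zero-free sequences of length greater
than~$n/2$, due to Savchev and Chen~\cite{SC1} and independently to
Yuan~\cite{Yuan07}. The other is a theorem of Gao on long zero
subsequences (see \cite{Gao95,Gao96}). They are combined by means of a
proposition on long representations of integers as subsequence sums,
and a case analysis ending in a quadratic estimate. The structure
theorem was later extended to zero-free sequences with few
subsequence sums by Yuan~\cite{Yuan09} and Lev~\cite{Lev}. Lev's proof,
the simplest known to us, is a variant of the one in~\cite{SC1}. It
rearranges the sequence repeatedly and passes through seven auxiliary
claims, starting from a decomposition of the set of sums into a
progression and cosets that goes back to Smith and Freeze~\cite{SF}.

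We retain the plan of~\cite{SC2}, which is to remove a longest zero
subsequence and compare it with the zero-free remainder, and we
simplify its two main steps. First, the structure theorem is proved
by deleting one term and applying induction. Rearrangements, cosets
and maximal zero-free extensions are not needed. Second, the
comparison is carried out by one application of the inequality
$m(r+1)\ge m+2r$ for $m\ge2$, $r\ge0$. This replaces the proposition
on integer sequences, the case analysis and the quadratic estimate.

Section~\ref{Pre} contains the induction and, for completeness, the
classical proof of the part of Gao's theorem that we use.
Section~\ref{MainResult} deduces the characterization.

\section{Preliminaries}
\label{Pre}

For a sequence~$\tau$ of residues or of integers, let $\Sigma(\tau)$
be the set of sums of all its subsequences, the empty one included.
We write $[x,y]$ for the set of integers from $x$ to~$y$.

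The first proposition is a reformulation, for~$\Zn$, of
\cite[Theorem~2]{Lev}. Two facts in its proof are also known. That
$\Sigma(\tau_a)$ and $\Sigma(\tau_b)$ below cannot both equal~$P$ is
\cite[Claim~3]{Lev}, derived there from the coset decomposition, and
the closing overlap argument occurs in \cite{SC1,Lev}. What we add is
a direct proof of the first fact and the observation that it drives
an induction.

\begin{prop}\label{few}
Let $\tau$ be a zero-free sequence of length $\ell\ge1$ in~$\Zn$ such
that $|\Sigma(\tau)|<2\ell$. Then $\tau=(g,s_2g,\dots,s_\ell g)$ for
some $g\in\Zn$ and positive integers $s_2,\dots,s_\ell$ satisfying
\begin{equation}\label{interval}
\Sigma(s_2,\dots,s_\ell)=[0,S-1],\qquad\text{where }
S=1+s_2+\cdots+s_\ell.
\end{equation}
Moreover, $\Sigma(\tau)=\{0,g,\dots,Sg\}$ and $\ell\le S<\ord(g)$.
\end{prop}

\begin{pf}
The last sentence follows from~(\ref{interval}), since each of
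$g,2g,\dots,Sg$ is then the sum of a subsequence containing the first
term of~$\tau$, and so is nonzero. We prove~(\ref{interval}) by
induction on~$\ell$. If all terms of~$\tau$ are equal, take every
$s_i=1$.

Otherwise let $a\ne b$ be terms of~$\tau$, and let $\tau_a$ and
$\tau_b$ result from deleting one copy of~$a$ and of~$b$, respectively.
Let $t$ be the sum of~$\tau$, and put $P=\Sigma(\tau)\setminus\{t\}$.
No proper subsequence of a zero-free sequence has the same sum as the
whole, so $\Sigma(\tau_a)$ and $\Sigma(\tau_b)$ are contained in~$P$.
Suppose that both are equal to~$P$. Passing to complementary
subsequences in~$\tau$ shows that $t-P=\Sigma(\tau)\setminus\{0\}$,
$t-\Sigma(\tau_a)=a+\Sigma(\tau_a)$ and
$t-\Sigma(\tau_b)=b+\Sigma(\tau_b)$. Hence
\[
a+P=\Sigma(\tau)\setminus\{0\}=b+P.
\]
This set contains~$a$, so $a-b\in P$. Being a nonzero element
of~$\Sigma(\tau)$, the difference $a-b$ lies in $a+P$. Thus
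$-b\in P=\Sigma(\tau_b)$, which is impossible as $\tau$ is zero-free.

By symmetry we may therefore assume that
$|\Sigma(\tau_a)|\le|\Sigma(\tau)|-2<2(\ell-1)$. The induction
hypothesis gives $\tau_a=(g,s_2g,\dots,s_{\ell-1}g)$, where
$\Sigma(s_2,\dots,s_{\ell-1})=[0,R-1]$ and
$\Sigma(\tau_a)=\{0,g,\dots,Rg\}$ has $R+1\ge\ell$ elements. The sets
$\Sigma(\tau_a)$ and $a+\Sigma(\tau_a)$ must intersect, because their
union $\Sigma(\tau)$ has fewer than $2\ell$ elements. So $a=s_\ell g$
for some $s_\ell\in[-R,R]$, and $s_\ell\ge1$ because
$-a\notin\Sigma(\tau_a)$. Consequently
\[
\Sigma(s_2,\dots,s_\ell)=[0,R-1]\cup[s_\ell,s_\ell+R-1]
=[0,R+s_\ell-1],
\]
which is~(\ref{interval}).\qed
\end{pf}

The next two propositions and their proofs are standard. The first
is a form of Scherk's theorem~\cite{Scherk}, proved with Dyson's
transform. The second is the special case of Gao's theorem
\cite{Gao95,Gao96} that is needed here.

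\begin{prop}\label{scherk}
Let $A_1,\dots,A_h$ be subsets of~$\Zn$ containing~$0$. If the
equation $x_1+\cdots+x_h=0$ with $x_i\in A_i$ has only the zero
solution, then $\sum_{i=1}^h(|A_i|-1)<n$.
\end{prop}

\begin{pf}
Take a counterexample in which $|A_1|$ is as large as possible. Since
$|A_1|\le n$, another of the sets, say~$A_2$, has an element $b\ne0$.
The set $A_1$ contains~$0$ but not $-b=(n-1)b$, so there is $a\in A_1$
with $a+b\notin A_1$. Replace $A_1$ and $A_2$ by
\[
A_1'=A_1\cup(A_2+a)\qquad\text{and}\qquad A_2'=A_2\cap(A_1-a).
\]
Both sets contain~$0$, the sum of the sizes is unchanged, and
$|A_1'|>|A_1|$. Let $x_1+\cdots+x_h=0$ be a solution for the new sets.
If $x_1\notin A_1$ then $(x_2+a)+(x_1-a)+x_3+\cdots+x_h=0$ is a
solution for the old sets with $x_1-a\ne0$, which is excluded. So
$x_1\in A_1$, and hence all $x_i$ are~$0$. The new sets thus form a
counterexample, contrary to the choice of~$A_1$.\qed
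\end{pf}

\begin{prop}\label{gao}
If $0$ is a term of highest multiplicity in an $n$-zero-free
sequence~$\gamma$, then all zero subsequences of~$\gamma$ have fewer
than $n$ terms.
\end{prop}

\begin{pf}
Let $h$ be the multiplicity of~$0$. If the claim fails, $\gamma$ has a
zero subsequence consisting of at least $n-h$ nonzero terms; let
$\omega$ be a shortest one. Then $|\omega|>n$, or else $\omega$ could
be padded with zeros to length~$n$. Distribute the terms of~$\omega$
among $h$ sets, equal terms going to different sets, and adjoin~$0$
to each set. By Proposition~\ref{scherk}, $\omega$ has a nonempty zero
subsequence of at most $h$ terms. Deleting it leaves a shorter zero
sequence with more than $n-h$ terms, a contradiction.\qed
\end{pf}

\section{The main result}
\label{MainResult}

After normalization, the zero-free remainder of an $n$-zero-free
sequence will be a shortest way of getting from $0$ to a
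residue~$S>n/2$. The idea of the proof is that if the negative terms
could reach~$S$ from the other side, they would provide a shorter way.
The target inequality~(\ref{key}) and the use of a minimal
subsequence violating it are taken from~\cite{SC2}.

\begin{thm}[Savchev and Chen]\label{main}
Let $\gamma$ be a sequence in~$\Zn$ with $|\gamma|>3n/2-1$. Then
$\gamma$ is $n$-zero-free if and only if it is similar to some
$\alpha\cup\beta$ with
\[
L(\alpha)<n\qquad\text{and}\qquad L(1-\beta)<n.
\]
\end{thm}

\begin{pf}
Suppose first that $L(\alpha)<n$ and $L(1-\beta)<n$. Represent each
term $a$ of~$\alpha$ by the integer $\overline a\ge1$, and each
term~$b$ of~$\beta$ by the integer $1-\overline{1-b}\le0$. If
$x_1,\dots,x_n$ represent $n$ terms of $\alpha\cup\beta$, then
$\sum x_i\le L(\alpha)<n$ and $\sum(1-x_i)\le L(1-\beta)<n$. Thus
$0<\sum x_i<n$, and $\alpha\cup\beta$ is $n$-zero-free.

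Conversely, let $\gamma$ be $n$-zero-free. After a translation, $0$ is
a term of highest multiplicity. Write $\gamma=\sigma\cup\tau$, where
$\sigma$ is a longest zero subsequence. Then $\tau$ is zero-free, and
$|\sigma|\le n-1$ by Proposition~\ref{gao}, so $\ell=|\tau|>n/2$. As
$|\Sigma(\tau)|\le n<2\ell$, Proposition~\ref{few} applies to~$\tau$.
The element~$g$ it provides has order greater than~$n/2$, hence
generates~$\Zn$. Multiplying $\gamma$ by an integer coprime to~$n$, we
may assume that $g=1$. So $\tau=(1,s_2,\dots,s_\ell)$,
(\ref{interval}) holds, and $\ell\le S=L(\tau)<n$. The sum of~$\gamma$
is $S$ modulo~$n$, and the choice of~$\sigma$ means that
\begin{equation}\label{shortest}
\text{no subsequence of $\gamma$ with fewer than $\ell$ terms has sum
$S$ modulo $n$.}
\end{equation}

No term~$b$ of~$\sigma$ satisfies $2\le\overline b\le S$. Indeed,
by~(\ref{interval}), $S-\overline b$ would be the sum of a proper
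subsequence of $(s_2,\dots,s_\ell)$, and these at most $\ell-2$ terms
together with~$b$ would contradict~(\ref{shortest}). Therefore
\[
\sigma=1^w\cup\beta,\qquad \beta=(-v_1,\dots,-v_q),
\]
with integers $0\le v_j<n-S$. We claim that
\begin{equation}\label{key}
v_1+\cdots+v_q<n-S.
\end{equation}

If not, choose as few of the $v_j$ as possible with sum at least
$n-S$, say $v_1+\cdots+v_m=n-S+r$ with $r\ge0$. Here $m\ge2$, and by
minimality each of $v_1,\dots,v_m$ is at least $r+1$. Hence
$n-S+r\ge m(r+1)\ge m+2r$, which gives
\[
m+r\le n-S\le n-\ell<\ell.
\]
In particular $r<S$, so by~(\ref{interval}) the integer~$r$ is the sum
of some of $s_2,\dots,s_\ell$, necessarily at most $r$ of them. Along
with $-v_1,\dots,-v_m$ they form a subsequence of~$\gamma$ with at most
$m+r<\ell$ terms and with sum $r-(n-S+r)\equiv S\pmod n$. This
contradicts~(\ref{shortest}) and proves~(\ref{key}).

Because $\sigma$ is a zero sequence, $w\equiv v_1+\cdots+v_q\pmod n$.
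Both sides lie in $[0,n-1]$, by $|\sigma|<n$ and~(\ref{key}), so they
are equal. With $\alpha=1^w\cup\tau$ we now have
$\gamma=\alpha\cup\beta$ and
\[
L(\alpha)=w+S<n,\qquad
L(1-\beta)=\sum_{j=1}^q(1+v_j)=q+w=|\sigma|<n.
\]
The proof is complete.\qed
\end{pf}

Neither the Erd\H{o}s--Ginzburg--Ziv theorem nor the structure theorem
of \cite{SC1,Yuan07} was assumed, and both are recovered along the way.
The first follows from Theorem~\ref{main} because
$|\alpha|+|\beta|\le L(\alpha)+L(1-\beta)\le2n-2$. The second is the
case $\ell>n/2$ of Proposition~\ref{few}.

\end{document}
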